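\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\noindent
{\Large\bf All Rational Solutions of the Self-Similar $\widehat{GL}(N,\C)$
Hierarchy and Their Tau Functions}
\vskip 9mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all rational solutions of the similarity reduction of the
$\widehat{GL}(N,\C)$ hierarchy, for every $N$ and arbitrary complex scaling
parameters. For $N=3$ this reduction is the Painlev\'e VI equation. Every
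rational solution is a Schlesinger transform of an elementary solution from an
explicit list, and its tau function is given by a finite determinant. We also
prove, for arbitrary monodromy data, that finitely many linear inequalities
decide whether the Riemann--Hilbert problem is solvable for generic times. This
gives the exact support of the Grassmannian tau functions of Aratyn and van de
Leur.
\end{abstract}

\section{Introduction}

Rational solutions of integrable equations are usually found by writing a tau
function as a finite determinant. Such a construction leaves two questions
open: when is the determinant different from zero, and are there other rational
solutions? We answer both for the similarity reduction of the
$\widehat{GL}(N,\C)$ hierarchy.

Aratyn and van de Leur \cite{AL} obtain this reduction from the factorization
\begin{equation}\label{RH}
e^{zU}z^{\nu}g_0z^{-\mu}=\Theta^{-1}\Pi ,\qquad U=\diag(u_1,\dots,u_N),
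\end{equation}
where $\mu,\nu$ are diagonal, $\Theta=1+\theta z^{-1}+\cdots$, and $\Pi$ is
holomorphic and invertible at $z=0$. The matrix $A=\nu+[\theta,U]$ has diagonal
entries $\nu_i$ and eigenvalues $\mu_i$. It satisfies
\begin{equation}\label{iso}
dA=[\Omega,A],\qquad \Omega=\sum_{k\ne l}A_{kl}E_{kl}\,d\log(u_k-u_l),
\end{equation}
where $E_{kl}$ are the matrix units. These are the isomonodromy equations of
\cite{JMMS}. The tau function is defined, up to a constant factor, by
\begin{equation}\label{tau}
d\log\tau=\sum_{k<l}A_{kl}A_{lk}\,d\log(u_k-u_l).
\end{equation}
For $N=3$ it is shown in \cite{AL} that $\tau$ yields a solution of the
$\sigma$-form of Painlev\'e VI. For $N=3$ and integer $\mu,\nu$, that paper
computes $\tau$ as a determinant, which gives rational solutions, and finds
necessary conditions for the determinant to be nonzero.

We consider all solutions of (\ref{iso}), with any $N$ and any complex
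$\mu,\nu$. They are meromorphic on the universal cover $\widetilde X$ of
$X=\{u\in\C^N: u_k\ne u_l \mbox{ for } k\ne l\}$. The Painlev\'e variables do not
change when $A$ is conjugated by a diagonal matrix. We therefore call $A$
\emph{rational} if all Laurent monomials in its nonzero entries that are
invariant under diagonal conjugation are rational functions of $u$. We call $A$
\emph{single-valued} if these monomials are single-valued on $X$.

To state the result we need some terms. For a square matrix $a$, write $i\to j$
if $i\ne j$ and $a_{ij}\ne0$. Two labels are \emph{joined} if there is an arrow
between them. A set $S$ of labels is \emph{closed} if $i\to j\in S$ implies
$i\in S$. We write $a_S$ for the principal submatrix and $\C^S$ for the
coordinate subspace.

Suppose that $a$ is \emph{transitive}, that is, $i\to k\to j$ with $i\ne j$
implies $i\to j$. Labels joined in both directions then fall into
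\emph{classes}. Form the undirected graph whose vertices are the classes, with
an edge whenever two classes contain joined labels. A \emph{block} is a maximal
2-connected subgraph, a bridge, or an isolated vertex of this graph, regarded as
a set of labels.

We call a transitive matrix $a$ a \emph{seed} if its eigenvalues lie in the strip
$\Sigma=\{0\le\mathrm{Re}<1\}$ and every block $\cB$ has, for some $c\in\C$, one
of two forms:
\begin{itemize}
\item \emph{bipartite}: $a_\cB-c$ has zero diagonal, and no label has both an
incoming and an outgoing arrow within $\cB$;
\item \emph{Pochhammer}: $a_\cB-c=xy^T$ for column vectors $x,y$, where the
products $x_ky_k$ are not all zero and none of them is a nonzero integer.
\end{itemize}
For every seed there are diagonal matrices $D_{kl}$, $k<l$, such that
\begin{equation}\label{B}
B_{kl}=a_{kl}E_{kl}+a_{lk}E_{lk}-D_{kl}\quad\mbox{commutes with } a .
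\end{equation}
They are written down in Section 3, and are unique up to adding a constant on
each connected component of the graph.

An \emph{admissible datum} consists of a seed $a$, such matrices $D_{kl}$, an
invertible matrix $g_0$ with columns $w^{(b)}$, and integer diagonal matrices
$\kappa,n$ of equal trace. We require that the spaces
\begin{equation}\label{F}
F^r=\spn\{w^{(b)}:\kappa_b\ge r\},\qquad r\in\Z,
\end{equation}
are invariant under $a$ and all $B_{kl}$.

Let $\nu^0$ be the diagonal part of $a$. The recursions
\begin{equation}\label{HG}
rH_r-[a,H_r]=UH_{r-1},\qquad [G_{r+1},U]=(a+r)G_r-G_r\nu^0,
\end{equation}
with $H_0=G_0=1$ and $H_r=G_r=0$ for $r<0$, define polynomial matrices $H_r(u)$
and rational matrices $G_r(u)$. Choose integers $P,Q$ with
$P\le\kappa_b,n_j<Q$ for all $b,j$, and put
\begin{equation}\label{Delta}
\Delta(u)=\det\Big(\;(H_{r-s}\,g_0)_{ib}\;\Big|\;(G_{s-r})_{ij}\;\Big).
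\end{equation}
The rows are indexed by $(i,s)$ with $P\le s<Q$. The left columns are indexed by
$(b,r)$ with $P\le r<\kappa_b$, and the right columns by $(j,r)$ with
$n_j\le r<Q$. The matrix is square because $\Tr\kappa=\Tr n$.

\medskip\noindent
{\bf Theorem 1.} {\it
{\rm (a)} For an admissible datum, $\Delta\not\equiv0$ if and only if
\begin{equation}\label{ineq}
\sum_r r\,\dim\frac{F^r\cap\C^S}{F^{r+1}\cap\C^S}\;\le\;\sum_{j\in S}n_j
\qquad\mbox{for every set $S$ closed for $a$.}
\end{equation}
{\rm (b)} In that case the datum determines a rational solution of
{\rm(\ref{iso})}. Its diagonal is $\nu=\nu^0+n$, its eigenvalues are those of
$a+r$ on the spaces $F^r/F^{r+1}$, and
\begin{equation}\label{main}
\begin{split}
\tau&=\Delta(u)\prod_{k<l}(u_k-u_l)^{\gamma_{kl}},\\
\gamma_{kl}&=a_{kl}a_{lk}+\Tr(nD_{kl})+\Tr(\kappa\, g_0^{-1}B_{kl}\,g_0).
\end{split}
\end{equation}
{\rm (c)} Every single-valued solution of {\rm(\ref{iso})}, and so every rational
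solution, arises in this way.}
\medskip

The construction of \cite{AL} is the case $N=3$, $a=0$. Part (a) is a special
case of a result on all solutions, rational or not. Its notation is explained in
Section 2.

\medskip\noindent
{\bf Theorem 2.} {\it Monodromy data $(\nu,m,F)$ belong to a solution of
{\rm(\ref{iso})} if and only if the integer $\mu(S)-\nu(S)$ is nonpositive for
every set $S$ closed for $m$, and is zero for $S=\{1,\dots,N\}$.}
\medskip

Let us relate this to earlier work. The rational solutions of Painlev\'e VI were
classified by Mazzocco \cite{Maz}; see also \cite{DGS}, which constructs rational
solutions of triangular Schlesinger systems, and \cite{AL2} for B\"acklund
transformations of the solutions of \cite{AL}. We take from \cite{DM,Maz} the
strategy of looking for fixed points of the pure braid group, and from \cite{Bo}
the description of Stokes data by pseudo-reflections. We know of no earlier
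classification for $N\ge4$.

Beals and Sattinger \cite{BS} constructed rational solutions with trivial Stokes
matrices for related one-variable equations of any rank. Kac and van de Leur
\cite{KL,KL2} studied polynomial tau functions and their support polytopes with
all higher times present. Here the higher times are zero, so further
cancellations have to be excluded. That a Schlesinger transformation multiplies
the tau function by a determinant goes back to Jimbo and Miwa \cite{JM}; see also
\cite{IMT}. We prove the version we need, since our exponents are resonant.

The proof of Theorem 2 uses the idea of differentiating the Harder--Narasimhan
filtration along the deformation, as in the work of Heu \cite{Heu} in rank two
and of Landesman and Litt \cite{LL} on logarithmic connections. The latter show
that, for irreducible monodromy, consecutive generic slopes differ by at most
one. In our case the polar parts of the deformation have rank one, and this
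leads to an exact criterion.

Section 2 recalls the monodromy data and proves Theorem 2. Section 3 constructs
the solutions attached to seeds. In Section 4 we show that a single-valued
solution has the Stokes matrices of a seed and gives an admissible datum; one
technical step is placed in Appendix A. Section 5 computes the wave matrix and
the tau function and completes the proof of Theorem 1. Section 6 treats
Painlev\'e VI and some examples. One of them is
\begin{equation}\label{ex}
\tau=\frac{\alpha_1}{u_N-u_1}+\dots+\frac{\alpha_{N-1}}{u_N-u_{N-1}},
\end{equation}
with arbitrary constants $\alpha_i$, not all zero. It has integer parameters
$\nu=(1,\dots,1,-1)$ and $\mu=(1,\dots,1,0,0)$, for which the Grassmannian
determinant vanishes identically.

\section{The reduced hierarchy and its monodromy data}

\subsection{Monodromy data}

Equation (\ref{iso}) is the compatibility condition of
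\begin{equation}\label{lax}
z\partial_z\Psi=(zU+A)\Psi,\qquad \partial_j\Psi=(zE_{jj}+V_j)\Psi,
\end{equation}
where $\partial_j=\partial/\partial u_j$ and $\Omega=\sum V_j\,du_j$. This system
has a unique formal solution $\Theta e^{zU}z^\nu$ with
$\Theta=1+\theta z^{-1}+\cdots$, and
\begin{equation}\label{theta}
A=\nu+[\theta,U],\qquad \partial_j\log\tau=-\theta_{jj}.
\end{equation}
Let $\cV$ be the space of vector solutions of (\ref{lax}), let $M\in GL(\cV)$ be
the monodromy around $z=0$, and put $q=\diag(q_i)=e^{2\pi\iu\nu}$. We use four
standard facts.

\smallskip
(i) \emph{Stokes matrices} \cite{BJL,JMU}. Fix a base point where the numbers
$\mathrm{Im}\,u_i$ are distinct, and order the labels by increasing
$\mathrm{Im}\,u_i$. There is a unique basis $(e_i)$ of $\cV$ asymptotic to the
columns of the formal solution in $|\arg z|\le\pi/2$. In this basis
\begin{equation}\label{M}
M=(1+m_+)^{-1}(q-m_-),
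\end{equation}
where $m_+$ and $m_-$ are strictly upper and lower triangular, and $1+m_+$ and
$1-q^{-1}m_-$ are the Stokes matrices. We collect them in $m=m_++m_-+1-q$. The
subbundles over $\mathbb P^1$ preserved by the first equation (\ref{lax})
correspond one to one to the sets $S$ closed for $m$. Their solution spaces are
$\cV_S=\spn\{e_j:j\in S\}$. The matrix $m$ of a subsystem or a quotient is the
corresponding principal submatrix.

\smallskip
(ii) \emph{Exponents at zero} \cite{Le}. Write $M=e^{2\pi\iu L}$, with the
eigenvalues of $L$ in $\Sigma$. For $r\in\Z$, the solutions that are
$O(|z|^r|\log z|^N)$ as $z\to0$ form an $M$-invariant subspace $F^r$. Regard
$\Psi$ as a map $\cV\to\C^N$. If $g_0$ and $\kappa$ describe the filtration as in
(\ref{F}), then $\Psi z^{-L}g_0z^{-\kappa}$ is holomorphic and invertible at
$z=0$. The eigenvalues of $A$ are those of $L+r$ on the spaces $F^r/F^{r+1}$. For
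closed $S$, let $\mu(S)$ be the sum of the corresponding eigenvalues for the
filtration $F^r\cap\cV_S$, and let $\nu(S)=\sum_{j\in S}\nu_j$.

\smallskip
(iii) \emph{The inverse problem} \cite{Mal,Sa}. \emph{Monodromy data} are any
triple $(\nu,m,F)$, where $m_{ii}=1-q_i$ and $F$ is a finite decreasing
filtration of $\C^N$ invariant under (\ref{M}). They determine a holomorphic
bundle $\cE$ on $\mathbb P^1\times\widetilde X$ with a flat meromorphic connection
having these data, to which (i) and (ii) apply. The connection has a logarithmic
pole along $z=0$. Along $z=\infty$ there is a formal frame in which
\begin{equation}\label{nabla}
\nabla_j=\partial_j-zE_{jj},\qquad \nabla_{z\partial_z}=z\partial_z-zU-\nu .
\end{equation}
A solution of (\ref{iso}) with these data exists if and only if the restriction
$\cE_u$ to $\mathbb P^1\times\{u\}$ is trivial for some $u$. It is then unique.
Conjugating it by a constant diagonal matrix rescales the $e_i$.

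\smallskip
(iv) \emph{Braids} \cite{Du,Bo}. Define covectors $f_i$ by $f_i(e_j)=m_{ij}$ and
put $r_i=1-e_if_i$. Then (\ref{M}) says that $M$ is the ordered product of the
$r_i$. Let $i$ immediately precede $j$. When $\mathrm{Im}\,u_i$ and
$\mathrm{Im}\,u_j$ cross, the two labels change places, and
\begin{equation}\label{move}
(e_j,f_j)\mapsto(r_ie_j,\,f_jr_i^{-1})\qquad\mbox{or}\qquad
(e_i,f_i)\mapsto(r_j^{-1}e_i,\,f_ir_j),
\end{equation}
according as $\mathrm{Re}\,u_i$ is smaller or larger than $\mathrm{Re}\,u_j$. All
other vectors and covectors are unchanged.

\smallskip
A solution is single-valued exactly when each of its continuations is conjugate
to it by a diagonal matrix. This matrix can be taken constant, by uniqueness of
solutions of (\ref{iso}). Let $(e_i^b)$ be the basis obtained by continuation
along a pure braid $b\in\pi_1(X)$. Single-valuedness then means that for every
$b$ there is a $g_b\in GL(\cV)$ with
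\begin{equation}\label{gb}
g_be_i\in\C^*e_i^b,\qquad g_bM=Mg_b,\qquad g_bF^r=F^r .
\end{equation}

\subsection{Solvability of the Riemann--Hilbert problem}

We now prove Theorem 2. Consider the determinant line of the subbundle of $\cE_u$
attached to a closed set $S$. Its flat section behaves as $z^{\mu(S)}$ at zero and
as $z^{\nu(S)}\exp(z\sum_{j\in S}u_j)$ at infinity. The degree of the subbundle is
therefore $\mu(S)-\nu(S)$. A trivial bundle has degree zero and no subbundle of
positive degree, so the conditions are necessary.

Conversely, suppose that $\cE_u$ has degree zero and is never trivial. We shall
find an invariant subbundle of positive degree. By semicontinuity there is a
small ball in $\widetilde X$ over which $\cE\cong\bigoplus\mathcal O(k_i)$ with
constant $k_i$. Let $\cK$ be the field of meromorphic functions on this ball. Let
$\cM_d$ be the $\cK$-space spanned by the sections of $\cE$ that are holomorphic
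for finite $z$ and have a pole of order at most $d$ at infinity. The
\emph{leading vector} of an element of $\cM_d$ is its coefficient of $z^d$ in the
formal frame. By (\ref{nabla}):
\begin{itemize}
\item $\nabla_j\cM_d\subset\cM_{d+1}$;
\item if the leading vector of $s\in\cM_d$ has zero $j$-th entry, then
$\nabla_js\in\cM_d$;
\item $\nabla_{z\partial_z}-\sum u_j\nabla_j$ preserves $\cM_d$.
\end{itemize}

Take the smallest $d$ with $\cM_d\ne0$. Some $k_i$ is positive, so $d\le-1$. Let
$I$ be the set of those $j$ for which some element of $\cM_d$ has a leading
vector with nonzero $j$-th entry. Let $\cG$ be the $\cK[z]$-module generated by
$\cM_d$ and all its repeated derivatives under the $\nabla_j$. These operators
commute, and those with $j\notin I$ preserve $\cM_d$. Hence derivatives with
$j\in I$ suffice to generate $\cG$.

Put $W=\cG\cap\cM_{d+1}$, and take $w\in W$ and $j\in I$. There is an $s\in\cM_d$
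such that the leading vector of $w-zs\in\cM_{d+1}$ has zero $j$-th entry. Then
\[
\nabla_jw=\nabla_j(w-zs)+z\nabla_js\in W+zW .
\]
So $\cK[z]W$ contains $\cM_d$ and is stable under $\nabla_j$ for $j\in I$. This
proves that $\cG=\cK[z]W$.

The operator $\nabla_{z\partial_z}$ maps $\cM_d$ into $\cG$ and commutes with the
$\nabla_j$, so it preserves $\cG$. For generic $u$, the module $\cG$ therefore
spans an invariant subbundle of $\cE_u$. Since $d+1\le0$, this subbundle is
generically spanned by holomorphic sections, so all its line bundle summands have
nonnegative degree. It also has a nonzero section vanishing at infinity. Its
degree is thus positive. By (i) it comes from a closed set $S$ with
$\mu(S)-\nu(S)>0$, and Theorem 2 follows.

\section{Construction of the seed solutions}

Let $a$ be a seed. Let $\ell_{kl}=\ell_{lk}$ be the primitive of
$d\log(u_k-u_l)$ that vanishes at the base point, and put
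\begin{equation}\label{A0}
A^0=\phi\,a\,\phi^{-1},\qquad \phi=\diag(\phi_i)=\exp\sum_{k<l}D_{kl}\,\ell_{kl}.
\end{equation}
For $A^0$, equation (\ref{iso}) becomes $\sum[B_{kl},a]\,d\ell_{kl}=0$, which is
(\ref{B}). By transitivity, its $(i,j)$ entry is trivial unless $i\to j$. For an
arrow $i\to j$ it reads
\begin{equation}\label{phi}
\log\phi_i-\log\phi_j=(a_{jj}-a_{ii})\ell_{ij}
+\sum_{k\ne i,j}\frac{a_{ik}a_{kj}}{a_{ij}}(\ell_{ik}-\ell_{jk}).
\end{equation}

Every block $\cB$ is \emph{convex}: if $i\to k\to j$ with $i,j\in\cB$, then
$k\in\cB$. Indeed, either $k$ lies in the class of $i$ or of $j$, or the three
classes form a triangle. So (\ref{phi}) involves only one block at a time. On a
bipartite block it is solved by $\log\phi_i=0$, and on a Pochhammer block by
\[
\log\phi_i=\sum_{k\in\cB,\,k\ne i}x_ky_k\,\ell_{ik}.
\]
Two of these solutions differ on a common class by a term independent of $i$.
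The blocks are arranged in a forest, so the solutions can be matched one block
after another. This gives the $D_{kl}$. Their uniqueness, up to constants on
components, is clear from (\ref{phi}).

Put $H=\sum H_rz^r$ and $G=\sum G_rz^{-r}$. By (\ref{HG}), the equation
$z\partial_z\Phi=(zU+a)\Phi$ has the solution $Hz^a$ and the formal solution
$Ge^{zU}z^{\nu^0}$. Hence (\ref{lax}) for $A^0$ has a fundamental matrix
$\phi Hz^aY(u)$, with $Y=1$ at the base point. Its monodromy $e^{2\pi\iu a}$ is
constant and $a$ is a polynomial in this matrix, so $Y$ commutes with $a$. Thus
\begin{equation}\label{Psi0}
\Psi^0=\Pi^0z^a,\qquad \Pi^0=\phi HY,\qquad \Theta^0=\phi\,G\,\phi^{-1}.
\end{equation}
Setting $z=0$ in the equations for $\partial_j\Pi^0$ gives
\begin{equation}\label{KZ}
dY=\sum_{k<l}B_{kl}\,d\ell_{kl}\;Y .
\end{equation}

We use $\Psi^0$ to identify $\cV$ with $\C^N$. Then $L=a$, and $\cV_S=\C^S$ when
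$S$ is closed for $a$. Let $\rho(b)$ be the value of $Y$ after continuation along
a pure braid $b$. Since $\phi$ is diagonal and $H$ is single-valued,
\begin{equation}\label{rho}
\rho(b)^{-1}e_i\in\C^*e_i^b,\qquad \rho(b)M=M\rho(b).
\end{equation}

Next we describe the matrix $m$ of a seed. For any $m$, put
\begin{equation}\label{mhat}
\hat m(\lambda)=(1+m_+)(M-\lambda)=q-\lambda-m_--\lambda m_+ .
\end{equation}
We claim the following.
\begin{itemize}
\item[(S1)] The matrices $m$ and $a$ have the same arrows.
\item[(S2)] On a bipartite block $m_{ij}=\xi_{ij}a_{ij}$ for $i\ne j$, where
$\xi_{ij}\ne0$ depends only on $c$ and the base point.
\item[(S3)] On a Pochhammer block $\hat m_\cB(e^{2\pi\iu c})$ has rank one and the
same zero entries as $a_\cB-c$.
\end{itemize}

A set closed for $a$ is closed for $m$. By transitivity, every arrow of $m$ is
therefore an arrow of $a$. A convex set $S$ is a difference of two nested closed
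sets, so $m_S$ belongs to the system with matrices $U_S,a_S$.

Suppose that $a_{jj}\in\Sigma$ and that column $j$ of $m_S$ vanishes off the
diagonal. Then the latter system has a solution $e^{zu_j}z^{a_{jj}}p(z^{-1})$,
where $p$ is a polynomial whose constant term is the $j$-th unit vector. Its
lowest exponent $a_{jj}-\deg p$ is an eigenvalue of $a_S$ and so lies in
$\Sigma$. Hence $p$ is constant, and column $j$ of $a_S$ also vanishes off the
diagonal. The adjoint system gives the same statement for rows.

An arrow of a bipartite block is a convex set, so this observation gives
$m_{ij}\ne0$ for it. Diagonal conjugation shows that $m_{ij}$ is proportional to
$a_{ij}$, which proves (S2).

On a Pochhammer block the monodromy is conjugate to $e^{2\pi\iu a_\cB}$, so
$\hat m_\cB(e^{2\pi\iu c})$ has rank at most one. Its $k$-th diagonal entry is
nonzero exactly when $x_ky_k\ne0$. For the remaining labels $a_{kk}=c\in\Sigma$,
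and the observation applies. Thus $\hat m_\cB(e^{2\pi\iu c})$ and $xy^T$ have the
same zero rows and the same zero columns. This proves (S3), and (S1) follows.

\section{Conditions satisfied by a single-valued solution}

Let $A$ be a single-valued solution with data $(\nu,m,F)$. By (\ref{gb}), $m$ is
\emph{fixed}: every pure braid changes it by a diagonal conjugation. All matrices
obtained from $m$ by the moves (\ref{move}) are fixed too.

Either of two neighbouring labels can be moved past the other without changing
the vector and covector of the other. Any set of labels can thus be made
consecutive without changing its principal submatrix, and so principal
submatrices of $m$ are fixed. Exchanging two neighbours $i,j$ multiplies $m_{ij}$
and $m_{ji}$ by nonzero numbers. We can therefore reach any ordering of the
labels while multiplying a given $m_{ij}$ by a nonzero number. Since $m$ is
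fixed, its arrows are the same after any sequence of moves.

\subsection{The Stokes matrices}

Let $i$ and $j$ be joined, and let $i$ immediately precede $j$. Put $R=r_ir_j$. Up
to rescaling, the full twist of these two labels replaces $e_i,e_j,f_i,f_j$ by
$Re_i,Re_j,f_iR^{-1},f_jR^{-1}$. The operator $R$ acts on $(e_i,e_j)$ and on
$(f_i,f_j)^T$ by the matrices
\[
R'=\begin{pmatrix}q_i+m_{ij}m_{ji}&-q_jm_{ij}\\-m_{ji}&q_j\end{pmatrix},\qquad
R''=\begin{pmatrix}q_i&-q_im_{ij}\\-m_{ji}&q_j+m_{ij}m_{ji}\end{pmatrix}.
\]
They have the same trace, and determinant $q_iq_j$.

Since $m$ is fixed, the twist multiplies each $m_{kl}$ by $t_k/t_l$, for certain
$t_k\in\C^*$. It does not change $m_{ij}$, $m_{ji}$, or the $m_{kl}$ with
$k,l\notin\{i,j\}$. So we may take $t_i=t_j=1$, and
\begin{equation}\label{const}
\mbox{$t_k$ is constant along undirected paths that avoid $i$ and $j$.}
\end{equation}
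For $k\ne i,j$ the remaining entries give
\begin{equation}\label{eig}
(m_{ki},m_{kj})R'=t_k(m_{ki},m_{kj}),\qquad
R''\binom{m_{ik}}{m_{jk}}=t_k\binom{m_{ik}}{m_{jk}}.
\end{equation}
In particular,
\begin{equation}\label{two}
m_{ki}m_{ij}=(1-t_k/q_j)\,m_{kj},\qquad m_{ij}m_{jk}=(1-t_k/q_i)\,m_{ik}.
\end{equation}
This shows that $m$ is transitive. If the arrow $i\to j$ is one-way, that is,
$m_{ji}=0$, then (\ref{eig}) and (\ref{two}) give
\begin{equation}\label{rules}
\begin{aligned}
k\to i&\ \Longrightarrow\ t_k=q_i\ne q_j, &\qquad
i\to k,\ j\not\to k&\ \Longrightarrow\ t_k=q_i,\\
j\to k&\ \Longrightarrow\ t_k=q_j\ne q_i, &
k\to j,\ k\not\to i&\ \Longrightarrow\ t_k=q_j .
\end{aligned}
\end{equation}

Call a label \emph{inner} if it has both an incoming and an outgoing arrow. The
other labels are sources, sinks or isolated, and each forms a class by itself.
There is no one-way arrow $i\to j$ between inner labels. For otherwise
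$k\to i\to j\to l$ for some $k,l$, and then $k\to l$. So $t_k=t_l$ by
(\ref{const}), contrary to (\ref{rules}).

Let $K$ be a class of inner labels. Its neighbours form a set $K^-$ of sources
and a set $K^+$ of sinks. Put $\bar K=K^-\cup K\cup K^+$. Apply (\ref{rules}) to
an arrow $i\to k$ with $i\in K^-$ and $k\in K$. We find that $q_i\ne q_k$, that
$t=q_k$ on $\bar K\setminus\{i,k\}$, and that $t=q_i$ on the neighbours of $i$
outside $\bar K$. By (\ref{const}), every path from such a neighbour to $\bar K$
passes through $i$. The same holds for the sinks in $K^+$.

Hence every block containing $K$ lies in $\bar K$. If $K^-$ and $K^+$ are both
nonempty, there is one such block, namely $\bar K$. Otherwise $|K|\ge2$, and each
such block consists of $K$ and at most one further label.

We can now show that each block $\cB$ of $m$ satisfies one of two conditions:
\begin{itemize}
\item[(T1)] $\cB$ has no inner label, and $q_i$ is constant on $\cB$;
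\item[(T2)] for some $\lambda_\cB\in\C^*$, the matrix $\hat m_\cB(\lambda_\cB)$ has
rank one and a nonzero diagonal entry.
\end{itemize}

Suppose first that $\cB$ has no inner label. A single label satisfies (T1). A
bridge $i\to j$ satisfies (T1) if $q_i=q_j$, and (T2) with $\lambda_\cB=q_i$
otherwise. In the remaining case each arrow $i\to j$ lies on a cycle of length at
least four. By (\ref{rules}), the other neighbours of $i$ and of $j$ on this cycle
have $t=q_i$ and $t=q_j$. So $q_i=q_j$ by (\ref{const}), and (T1) holds.

Now suppose that $\cB$ contains an inner class $K$. Choose the base point so that
all sources come first and all sinks last. Replace $m$ by the fixed matrix
$m_\cB$, and let $M_\cB$ be given by (\ref{M}). If $|\cB|=2$, any eigenvalue of
$M_\cB$ serves as $\lambda_\cB$. Otherwise list $K$ in order as $k_1,\dots,k_s$,
and consider the $|\cB|-1$ pairs
\[
(i,k_1),\quad (k_h,k_{h+1}),\quad (k_s,j),\qquad
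i\in K^-\cap\cB,\quad 1\le h<s,\quad j\in K^+\cap\cB .
\]
For each pair, move the labels between its two members out of the way. The number
$t$ in (\ref{eig}) is then the same for all other labels of $\cB$. We saw this
above for the one-way pairs. For a pair in $K$ it holds because the rest of $\cB$
is connected.

This $t$ is an eigenvalue of the nonscalar matrix $R'$. Let $\lambda$ be the other
eigenvalue, and let $v$ span the image of $R'-t$. Then $R'v=\lambda v$. By
(\ref{eig}), the covectors of all other labels vanish on $v$. Hence
$M_\cB v=\lambda v$.

These $|\cB|-1$ vectors $v$ are linearly independent. Indeed, $v$ is a multiple of
$e_i$ for $(i,k_1)$, involves both basis vectors for $(k_h,k_{h+1})$, and involves
$e_j$ for $(k_s,j)$. They also have the same eigenvalue. For if $(i,k)$ and $(k,j)$
are two of our pairs, then (\ref{two}) gives
\[
m_{ik}m_{kj}=(1-q_k/\lambda)\,m_{ij}
\]
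for the value $\lambda$ of either pair, and $m_{ij}\ne0$. Thus $M_\cB-\lambda$ has
rank at most one, and so has $\hat m_\cB(\lambda)$. The row and the column of a
label in $K$ are nonzero, and hence so is its diagonal entry. This proves (T2).

\subsection{Choice of the seed}

We now construct a seed with the given $q$ and $m$. For a class $\{i\}$, take
$\nu_i^0\in\Sigma$ with $e^{2\pi\iu\nu_i^0}=q_i$. For a block of type (T2), take
$c_\cB\in\Sigma$ with $e^{2\pi\iu c_\cB}=\lambda_\cB$.

For a class $K$ with $|K|\ge2$, pick one block $\cB\supset K$. Choose numbers
$\nu_k^0\equiv\nu_k$ modulo $\Z$ such that
\[
c_\cB+\sum_{k\in K}(\nu_k^0-c_\cB)\in\Sigma .
\]
Let $a_K-c_\cB$ be a matrix of rank one with diagonal entries $\nu_k^0-c_\cB$.
The eigenvalues of $a_K$ lie in $\Sigma$, and $e^{2\pi\iu a_K}$ has the same
eigenvalues as $M_K$. If $\cB'$ is another block containing $K$, then
$M_K-\lambda_{\cB'}$ has rank one. So either $\lambda_{\cB'}=\lambda_\cB$, or
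$|K|=2$ and $\lambda_{\cB'}$ is the other eigenvalue. In both cases
$a_K-c_{\cB'}$ has rank one.

On each block of type (T2), let $a_\cB-c_\cB$ be a matrix of rank one with
diagonal entries $\nu^0_k-c_\cB$ and the same zero entries as
$\hat m_\cB(\lambda_\cB)$, extending the choice already made on $K$. On each block
of type (T1), put $a_{ii}=\nu_i^0$ and $a_{ij}=m_{ij}/\xi_{ij}$. Set all other
entries to zero. The result is a seed.

By (S1)--(S3), the Stokes data of this seed are diagonally conjugate to $m$ on each
block. For type (T2) we use that two matrices of rank one with the same diagonal
and the same zero entries are diagonally conjugate. On a common class, two
conjugating matrices agree up to a scalar, so they can be matched along the
forest of blocks. After a diagonal conjugation of $a$, the seed has exactly the
matrix $m$.

\subsection{The filtration}

Identify the solution spaces of $A$ and $A^0$ through their bases $(e_i)$. Then $F$
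becomes a filtration of $\C^N$ invariant under $L=a$. Choose $g_0$ and $\kappa$ as
in (\ref{F}). The matrix $n=\nu-\nu^0$ is integral, and $\Tr n=\Tr\kappa$ by (ii).

Let $Z$ be the group of invertible diagonal matrices that are constant on the
connected components of the graph. These are exactly the maps that commute with
$M$ and preserve all lines $\C e_i$. They commute with every $\rho(b)$. Comparing
(\ref{gb}) with (\ref{rho}), we get $\rho(b)F=\zeta(b)F$ for some $\zeta(b)\in Z$.

Modulo the stabilizer of $F$ in $Z$, the map $\zeta$ is a homomorphism. The group
$H_1(X,\Z)$ is free abelian on the loops around the hyperplanes $u_k=u_l$. We may
therefore take $\zeta$ to be a homomorphism to $Z$, with values
$e^{2\pi\iu\delta_{kl}}$ on these loops, where $\delta_{kl}$ lies in the Lie algebra
of $Z$. Replacing $D_{kl}$ by $D_{kl}+\delta_{kl}$ replaces $\rho$ by
$\zeta^{-1}\rho$. After this change $F$ is invariant under $\rho$.

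In Appendix A we show that a further integer change of the $D_{kl}$ makes every
$\rho$-invariant subspace invariant under all $B_{kl}$. Thus \emph{the monodromy
data of a single-valued solution come from an admissible datum}.

\section{The wave matrix and the determinant formula}

Fix an admissible datum, and let $m$ be the matrix of its seed. We look for a
solution with monodromy data $(\nu^0+n,m,F)$. Its wave matrix $\Psi$ has the same
monodromy and Stokes matrices as $\Psi^0$. So $\cR=\Psi(\Psi^0)^{-1}$ is
single-valued in $z$ with moderate growth at zero and infinity, and hence is a
Laurent polynomial. It has to satisfy
\begin{equation}\label{fact}
\begin{aligned}
\Theta&=\cR\,\Theta^0z^{-n}=1+O(z^{-1}),\\
\Pi&=\cR\,\Pi^0g_0z^{-\kappa}\quad\mbox{is holomorphic and invertible at } z=0 .
\end{aligned}
\end{equation}
Conversely, such an $\cR$ trivializes $\cE_u$. For $a=0$ and $D_{kl}=0$ this is the
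factorization (\ref{RH}).

Consider row vectors $p=\sum_{P\le s<Q}p_sz^s$. Let $\Lambda p$ be the list of the
coefficients of $z^r$ in
\[
p\,\Pi^0w^{(b)}\quad(P\le r<\kappa_b)\qquad\mbox{and}\qquad
(p\,\Theta^0)_j\quad(n_j\le r<Q).
\]
We label the coordinates of the second kind by $(j,r)$.

By (\ref{Psi0}), the matrix of $\Lambda$ differs from that in (\ref{Delta}) only by
the factors $\phi$ and $Y$. The factor $\phi_j$ occurs in $Q-P$ rows, and its
inverse in $Q-n_j$ columns. For each $r$, the matrix $Y$ acts on the left columns
through its restriction to $F^{r+1}$. Therefore
\[
\det\Lambda=\Delta\,\prod_j\phi_j^{\,n_j-P}\prod_{r\ge P}\det(Y|F^{r+1}).
\]
Using (\ref{KZ}) and $\Tr B_{kl}=-\Tr D_{kl}$, we obtain
\begin{equation}\label{detL}
\det\Lambda=\Delta\,\exp\sum_{k<l}
\big(\Tr(nD_{kl})+\Tr(\kappa\,g_0^{-1}B_{kl}\,g_0)\big)\ell_{kl}.
\end{equation}

Suppose that $\Delta(u)\ne0$. Let the $j$-th row of $\cR$ be the inverse image under
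$\Lambda$ of the unit vector $(j,n_j)$. Then $\Theta=1+O(z^{-1})$, and $\Pi$ is
holomorphic at zero. Since $\Tr n=\Tr\kappa$, these two facts force
$\det\cR=z^{\Tr n}$. So $\Pi$ is invertible at zero, and (\ref{fact}) holds.

Conversely, suppose that (\ref{fact}) holds and $\Lambda p=0$. Then $p\cR^{-1}$ is
holomorphic for finite $z$ and vanishes at infinity, so $p=0$. Hence the solution
exists if and only if $\Delta\not\equiv0$.

By (S1), $a$ and $m$ have the same closed sets. For such a set, $\mu(S)-\nu(S)$ is
the left side of (\ref{ineq}) minus the right side, because $\Tr a_S$ cancels.
Theorem 2 now gives Theorem 1(a).

The linear equations for $\phi^{-1}\cR\phi$ have the rational matrix in
(\ref{Delta}). So $\phi^{-1}\Theta\phi$ has rational coefficients, and
$\phi^{-1}A\phi$ is rational by (\ref{theta}). Thus $A$ is a rational solution. Its
eigenvalues are given by (ii).

It remains to compute $\tau$. Put $C_j=zE_{jj}+V_j^0$, where $V_j^0$ belongs to
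$A^0$. Then
\[
\partial_j\Pi^0=C_j\Pi^0,\qquad
\partial_j\Theta^0=C_j\Theta^0-z\Theta^0E_{jj}.
\]
Extend $\Lambda$ to all Laurent polynomials by taking the same coefficients. Write
$pC_j=p'+z^Qp_{Q-1}E_{jj}$, so that $p'$ has degree less than $Q$. The derivative
$\partial_j\Lambda$ is a sum of four terms, which contribute to
$\Tr(\Lambda^{-1}\partial_j\Lambda)$ as follows.
\begin{enumerate}
\item The term $\Lambda p'$ contributes the trace of $p\mapsto p'$, which is
$(Q-P)\Tr V_j^0=0$.
\item The term $\Lambda(z^Qp_{Q-1}E_{jj})$ depends only on the $j$-th entry of
$p_{Q-1}$. This entry is the coordinate $(j,Q-1)$ of $\Lambda p$. The
contribution is thus the coefficient of $z^{Q-1}$ in $z^Q\Theta^0_{jj}$, namely
$\theta^0_{jj}$.
\item In the coordinates $(j,r)$ with $r>n_j$, the term $-zp\,\Theta^0E_{jj}$ is a
nilpotent shift of the coordinates of $\Lambda p$. It contributes zero.
\item In the coordinate $(j,n_j)$, the same term is minus the coefficient of
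$z^{n_j-1}$ in $(p\,\Theta^0)_j$. Its contribution is its value on the $j$-th
row of $\cR$, namely $-\theta_{jj}$.
\end{enumerate}
Therefore $\partial_j\log\det\Lambda=\theta^0_{jj}-\theta_{jj}$, and (\ref{theta})
gives $\tau=\tau^0\det\Lambda$. By (\ref{tau}), the tau function of the seed is
$\tau^0=\prod_{k<l}(u_k-u_l)^{a_{kl}a_{lk}}$. Together with (\ref{detL}) this is
(\ref{main}), which proves Theorem 1(b).

Part (c) follows from Section 4, since a solution is determined by its monodromy
data.

\section{Examples and the Painlev\'e VI equation}

\subsection{The Grassmannian tau functions}

Take $a=0$ and $D_{kl}=0$. Then every $g_0$ is allowed, and $\kappa=\mu$, $n=\nu$,
$H=e^{zU}$, $G=1$. Formula (\ref{main}) reduces to
\begin{equation}\label{grass}
\tau=\det\left(w_j^{(b)}\,\frac{u_j^{\,r-s}}{(r-s)!}\right).
\end{equation}
The rows are $(j,s)$ with $P\le s<\nu_j$, the columns are $(b,r)$ with
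$P\le r<\mu_b$, and the entries with $r<s$ are zero. For $N=3$ this is the
determinant in the appendix of \cite{AL}, with the higher times set to zero.

Every set $S$ is closed here, and (\ref{ineq}) gives the exact support for every
$N$ and every $g_0$. For generic $g_0$, the left side of (\ref{ineq}) is the sum of
the $|S|$ smallest $\mu_b$. Thus \emph{for generic $g_0$ the determinant
{\rm(\ref{grass})} is a nonzero polynomial if and only if $\nu$ lies in the convex
hull of the permutations of $\mu$.} For $N=3$ this says that the necessary
conditions of \cite{AL} are also sufficient.

\subsection{Solutions with nontrivial Stokes matrices}

Take $a=\sum_{i<N}E_{iN}$ and $D_{kl}=0$. All blocks are bipartite, and every
subspace of $\C^{\{1,\dots,N-1\}}$ is invariant. Let $F^1$ be the hyperplane
$\sum\alpha_iw_i=0$ in this space, and put $\kappa=(1,\dots,1,0,0)$ and
$n=(1,\dots,1,-1)$. Then $\gamma_{kl}=0$ and $(G_1)_{iN}=1/(u_N-u_i)$ for $i<N$,
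and (\ref{main}) becomes (\ref{ex}).

For an example with complex parameters, divide the labels into classes. Choose
$\epsilon_k\notin\Z$, except that $\epsilon_k=0$ in a class with one element.
Assume that each sum $\epsilon_K=\sum_{k\in K}\epsilon_k$ lies in $-\Sigma$. For
$k,l$ in the same class $K$, put
\[
a_{kl}=\epsilon_l-\delta_{kl}\,\epsilon_K,\qquad
D_{kl}=\epsilon_lE_{kk}+\epsilon_kE_{ll},
\]
where $\delta_{kl}$ is the Kronecker symbol. Set all other $a_{kl}$ and $D_{kl}$ to
zero.

The vector $w=(1,\dots,1)^T$ is annihilated by $a$ and all $B_{kl}$. Take
$w^{(1)}=w$, $\kappa=(N,0,\dots,0)$ and $n=(1,\dots,1)$. Let $K(i)$ be the class of
$i$, and define
\[
\sum_{r\ge0}h^{(i)}_rs^r=(1-u_is)^{-1}\prod_{k\in K(i)}(1-u_ks)^{-\epsilon_k}.
\]
The recursion $(r-a)H_rw=UH_{r-1}w$ is solved by
$(H_rw)_i=h_r^{(i)}/(1+\epsilon_{K(i)})_r$, where $(\cdot)_r$ is the rising
factorial. Hence
\[
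\tau=\det\left(\frac{h_r^{(i)}}{(1+\epsilon_{K(i)})_r}\right)_{1\le i\le N,\ 0\le r<N}
\ \prod_K\prod_{\substack{k<l\\ k,l\in K}}
(u_k-u_l)^{\epsilon_k\epsilon_l+\epsilon_k+\epsilon_l}.
\]

\subsection{The $\sigma$-form of Painlev\'e VI}

Let $N=3$, $t=(u_2-u_1)/(u_3-u_1)$ and $\varrho=\frac12\sum(\mu_i^2-\nu_i^2)$. Write
$\tau=(u_2-u_1)^\varrho\tau_0(t)$ and $f=t(t-1)\tau_0'/\tau_0$. Put
$c_{ij}=A_{ij}A_{ji}$, $c_+=A_{12}A_{23}A_{31}$ and $c_-=A_{13}A_{32}A_{21}$. Then
\begin{equation}\label{P6}
\begin{gathered}
c_{13}=-f',\qquad c_{23}=f-(t-1)f',\qquad c_{12}=\varrho-f+tf',\\
c_+-c_-=t(t-1)f'',\\
c_++c_-=\mu_1\mu_2\mu_3-\nu_1\nu_2\nu_3+\nu_1c_{23}+\nu_2c_{13}+\nu_3c_{12}.
\end{gathered}
\end{equation}
It is shown in \cite[Section 2.2]{AL} that the identity
$c_+c_-=c_{12}c_{13}c_{23}$ becomes the $\sigma$-form of Painlev\'e VI when an
explicit linear function of $t$ is subtracted from $f$. Its parameters are
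\[
v_i=\tfrac12(\nu_1+\nu_3)-\mu_i\quad(i=1,2,3),\qquad v_4=\tfrac12(\nu_1-\nu_3),
\]
and they take all complex values subject only to $\sum\mu_i=\sum\nu_i$.

Conversely, let $\sigma$ be a rational solution of the $\sigma$-form with
$\sigma''\not\equiv0$, and let $f$ be the corresponding function. At a generic
point the numbers $c_{ij},c_\pm$ defined by (\ref{P6}) are nonzero and satisfy the
above identity. So they come from a matrix with diagonal $\nu$ and eigenvalues
$\mu$. Take this matrix as an initial value for (\ref{iso}).

The resulting solution has the same $f,f',f''$ at that point. Since $f''\ne0$, the
$\sigma$-form can be solved locally for $f''$, and the two functions $f$ coincide.
The invariant monomials of $A$ are Laurent monomials in $c_{ij}$ and $c_\pm$, so $A$
is rational. By Theorem 1(c), \emph{every nonlinear rational solution of the
$\sigma$-form, for arbitrary complex parameters, is given by {\rm(\ref{main})}.}

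\section{Conclusion and outlook}

The Grassmannian solutions of \cite{AL} are the Schlesinger transforms of the zero
matrix. Replacing the zero matrix by a seed gives all rational solutions of the
reduced hierarchy, for every $N$. Their tau functions are given by (\ref{main}),
and (\ref{ineq}) says exactly which of these are nonzero. Theorem 2 describes in
the same way which monodromy data occur for arbitrary solutions.

We leave two questions open. For $N\ge4$ we have required all invariant monomials
of $A$ to be rational. We have not proved that rationality of $d\log\tau$ alone
suffices when $A$ has no nontrivial closed set. The other question is the
classification of algebraic solutions, for which the fixed points of Section 4
must be replaced by finite orbits.

\appendix
\section{Appendix: Invariant subspaces}

Let $a$ be a seed. Adding to $D_{kl}$ an integer on each connected component does
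not change the monodromy $\rho$ of (\ref{KZ}). We prove that \emph{after a suitable
change of this kind, every $\rho$-invariant subspace of $\C^N$ is invariant under
all $B_{kl}$.} By a \emph{module} we mean a quotient of two nested subspaces
invariant under all $B_{kl}$. Equation (\ref{KZ}) defines a local system on $X$ for
each module.

\smallskip
\emph{The eigenvalues of $B_{kl}$.} By (\ref{B}), $B_{kl}$ is scalar on each
connected component, unless $k$ and $l$ are joined and lie in that component. In
the latter case (\ref{B}) shows that, up to adding a scalar, $B_{kl}$ is there the
direct sum of $a_{\{k,l\}}$ and a diagonal matrix. The entries of this diagonal
matrix are eigenvalues of $a_{\{k,l\}}$, and they are constant along paths that
avoid $k$ and $l$.

By the definition of a seed, the two eigenvalues of $a_{\{k,l\}}$ can differ by a
nonzero integer only if $k,l$ lie in one class $K$ with $|K|\ge3$. Call the pair
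\emph{resonant} if this happens. The component then stays connected when $k,l$ are
removed. So on it $B_{kl}$ is diagonalizable, with an eigenvalue $\eta$ and a simple
eigenvalue $\eta+s$, where $s\in\Z\setminus\{0\}$.

We choose the integer shifts so that eigenvalues of $B_{kl}$ that are congruent
modulo $\Z$ are equal, with the sole exception of the simple eigenvalue $\eta+s$ of
a resonant pair.

\smallskip
\emph{Simple modules give simple local systems.} Closed sets filter $\C^N$ by
modules whose successive quotients are the spaces $\C^K$ of the classes. On $\C^K$
the matrix $B_{kl}$ is scalar unless $k,l\in K$. For $|K|\le2$ all composition
factors are therefore one-dimensional.

Let $|K|\ge3$ and $a_K=c+xy^T$. By (\ref{B}), the line $\C x$ and the hyperplane
$y^\perp$ are submodules. Up to scalars, the monodromy on $\C^K$ is that of the seed
$a_K$. By (\ref{rho}) and Section 4.1, the inverse of the twist of the $h$-th and
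$(h+1)$-st labels acts in the basis $(e_i)$, up to a scalar, as
\[
R'\oplus t\cdot1=t+v_h\varphi_h .
\]
The vector $v_h$ and the covector $\varphi_h$ are supported on these two labels. All
four of their coordinates are nonzero, because $R'-t$ has rank one and nonzero
off-diagonal entries. Hence $\varphi_h(v_{h\pm1})\ne0$.

It follows that an invariant subspace either lies in the line
$\bigcap\ker\varphi_h$ or contains the hyperplane spanned by the $v_h$. This line and
this hyperplane must be $\C x$ and $y^\perp$. So the factor
\[
\Gamma_K=y^\perp/(y^\perp\cap\C x)
\]
is a simple local system, and the other factors are one-dimensional.

Moreover, none of these twists is scalar on $\Gamma_K$. Let $k,l\in K$ be resonant,
and order the labels so that they are neighbours. Their twist has a single
eigenvalue on $\Gamma_K$, so it is not semisimple there. Hence $\eta+s$ occurs on
$\Gamma_K$. By the Jordan--H\"older theorem, the local monodromy $T$ around $u_k=u_l$
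fails to be semisimple on every module in which $\eta+s$ occurs.

\smallskip
\emph{Maps of local systems are holomorphic on $\C^N$.} Consider a map between the
local systems of two modules, written as a matrix function on $X$. It is
holomorphic across $u_k=u_l$ if it does not lower the orders of local solutions in
$u_k-u_l$. For a nonresonant pair this holds because the order is determined by the
eigenvalue of $T$.

For a resonant pair we need only consider the orders $\eta$ and $\eta+s$. On the
corresponding solutions put $T'=e^{-2\pi\iu\eta}T-1$. This operator raises the
order, since $B_{kl}$ is diagonalizable, and it is nonzero exactly when $\eta+s$
occurs. If $s>0$, the solutions of order at least $\eta+s$ thus form the image of
$T'$. If $s<0$, the solutions of order at least $\eta$ form the kernel of $T'$. A map
of local systems respects both. So it is holomorphic at generic points of each
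hyperplane, and on all of $\C^N$ by Hartogs' theorem.

\smallskip
\emph{Maps from a simple module are constant.} Let $\psi(u)$ be such a map. Since
it is holomorphic and horizontal, it intertwines $B_{kl}$ on the hyperplane
$u_k=u_l$. So $\psi(0)$ is a map of modules, and $\psi-\psi(0)$ is again horizontal.
If it were nonzero, it would induce an isomorphism onto the local system of some
composition factor of the target. The inverse would also be holomorphic at $u=0$.
This is impossible, because $\psi-\psi(0)$ vanishes there.

\smallskip
Finally, let $W$ be a nonzero local subsystem of a module. It contains a simple
local subsystem, which is isomorphic to the local system of a composition factor.
By the last step this simple subsystem is a submodule. We pass to the quotient by
it and use induction on the dimension. This shows that $W$ is a submodule, as
required.

\end{document}
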